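\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\dH}{d_{\mathrm H}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\osc}{\operatorname{osc}}

\title{Spectral approximation of Schr\"odinger operators\\ beyond amenability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Summary}

Over an amenable group, the spectrum of a generalized Schr\"odinger operator depends continuously on the underlying dynamical system. We prove that this continuity holds precisely for the exact groups. Over every other countable group, it fails along a sequence of minimal two-letter subshifts with a minimal limit. For every infinite, finitely generated group, we also determine the optimal modulus of continuity on the space of subshifts. It is the $\ell^2$-profile $\eps$ of property~A for the spectrum, and $\eps^2$ for the bottom of the spectrum. Each of these rates is attained at all scales by one fixed operator.

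\section{Introduction}

For which groups does the convergence of dynamical systems force the convergence of the associated spectra? How fast is this convergence, and which geometric quantity of the group sets its speed? This paper answers the first question for all countable groups, and the second one for subshifts over all finitely generated groups.

Let a countable group $G$ act on a compact metrizable space $X$, and let $\mathcal I_G(X)$ be the space of non-empty, closed, invariant subsets of $X$. A generalized Schr\"odinger operator $H$ over $X$ defines the spectral map
\[
\Sigma_H:\ \mathcal I_G(X)\ni Y\longmapsto\sigma(H_Y).
\]
The main theorem of the thesis of \textsc{Beckus} \cite[Section~4.4]{Bec16}, see also \cite{BBdN18}, treats amenable $G$. It says that $Y_n\to Y$ holds if and only if $\sigma(H_{Y_n})\to\sigma(H_Y)$ for all $H$. The ``if'' part uses only multiplication operators and is valid for every group. The role of the group is therefore confined to the continuity of $\Sigma_H$.

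\subsection*{Continuous behavior of the spectra and exact groups}

Our first result, Theorem~\ref{thm:exact}, is the equivalence of the following statements.
\begin{itemize}
\item[(i)] The group $G$ is exact.
\item[(ii)] The map $\Sigma_H$ is continuous for all $X$ and all normal $H$.
\item[(iii)] For $X=\{0,1\}^G$ and all pattern equivariant $H$, the spectra converge whenever minimal subshifts converge to a minimal subshift.
\end{itemize}
Amenable, linear and hyperbolic groups are exact \cite{BO08}, and non-exact groups exist, see e.g.\ \cite{Osa20}.

The implication from (i) to (ii) is essentially known. \textsc{Kirchberg} and \textsc{Wassermann} \cite{KW99} characterized exact groups by the continuity of reduced crossed products of $C^*$-bundles with arbitrary fibers. \textsc{Elek} and \textsc{Tim\'ar} \cite{ET23} proved spectral convergence for graph Laplacians under property~A. The new part is that (iii) implies (i). Its closest relatives are the theorems of \textsc{Sako} \cite{Sak14} and of \textsc{Roe} and \textsc{Willett} \cite{RW14}, which detect the failure of property~A in the uniform Roe algebra. Our counterexample consists of an adjacency operator plus a finitely valued potential, and all subshifts involved are minimal.

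\subsection*{The rate of convergence}

Let $G$ be infinite and finitely generated. Write $Y\sim_RZ$ if the subshifts $Y$ and $Z$ have the same patterns on the ball of radius $R$. For $G=\Z^d$, \textsc{Beckus}, \textsc{Bellissard} and \textsc{Cornean} \cite{BBC19} showed that the spectra are then $O(1/R)$-close. This rate is optimal for $G=\Z$ by \cite{BBT25}. \textsc{Beckus} and \textsc{Takase} \cite{BT25} extended the estimate to groups of strict polynomial growth. Their method allows cut-off functions on other amenable groups, and it is applied to the lamplighter group in \cite{Bec26}. Related bounds for pseudospectra are given in \cite{CLS26} for abelian groups and in \cite{Wit26} for doubling spaces.

Let $\eps(R)$ be the smallest Lipschitz constant of an $\ell^2$-partition of unity subordinate to the balls of radius $R$, cf.\ Definition~\ref{def:profile}. Such quantitative versions of property~A were studied by \textsc{Nowak} \cite{Now07} and \textsc{Tessera} \cite{Tes08}. Theorems~\ref{thm:upper} and~\ref{thm:lower} show that, in the worst case over $H$,
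\[
\sup_{Y\sim_RZ}\dH\big(\sigma(H_Y),\sigma(H_Z)\big)\asymp\eps(R),
\qquad
\sup_{Y\sim_RZ}\big|\min\sigma(H_Y)-\min\sigma(H_Z)\big|\asymp\eps(R)^2 .
\]
Here $\asymp$ allows constant factors and a bounded additive shift of $R$. No hypothesis on the growth, amenability or exactness of $G$ is made. The upper estimates follow from a standard localization argument, which is used in \cite{AMS90,BT25} and, with property~A, in \cite{SW17}. The lower estimates are the main contribution. To our knowledge, no matching lower estimates were available for general groups, amenable or not.

As a consequence, the spectral map is Lipschitz continuous for all hyperbolic and all polycyclic groups. Its optimal H\"older exponent is $1/(d+1)$ for $\Z\wr\Z^d$. For the solvable group $\Z\wr(\Z\wr\Z)$, it need not be H\"older continuous at all.

\subsection*{Outline}

Section~\ref{sec:setting} fixes the framework. The upper and lower estimates are proven in Sections~\ref{sec:upper} and~\ref{sec:lower}. Section~\ref{sec:exact} contains the characterization of exactness. Examples follow in Section~\ref{sec:examples}, and Section~\ref{sec:discussion} lists what remains open.

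\section{Generalized Schr\"odinger operators and the localization profile}
\label{sec:setting}

Throughout, $G$ is a countably infinite group with neutral element $e$. A dynamical system is a compact metrizable space $X$ with an action $(g,p)\mapsto gp$ by homeomorphisms. The space $\mathcal I_G(X)$ is compact in the Hausdorff topology.

\begin{definition}[Operators of finite range]
An \emph{operator of finite range} is a family $H=(H_p)_{p\in X}$ of operators on $\ell^2(G)$ of the form
\begin{equation}\label{eq:H}
(H_pf)(x)=\sum_{k\in T}t_k(x^{-1}p)\,f(xk),
\end{equation}
where $T\subseteq G$ is finite and $t_k\in C(X)$. The closure of these families in the norm $\sup_p\|H_p\|$ is the reduced $C^*$-algebra $C^*_{\rm red}(X\rtimes G)$. For an element $H$ of it and $Y\in\mathcal I_G(X)$, put $H_Y:=\bigoplus_{p\in Y}H_p$.
\end{definition}

Left translation by $g$ intertwines $H_p$ and $H_{gp}$.

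For a finite alphabet $\mathcal A$, the group acts on $\mathcal A^G$ by $(g\xi)(x)=\xi(g^{-1}x)$. The elements of $\mathcal I_G(\mathcal A^G)$ are the \emph{subshifts}. For finite $F\subseteq G$, the \emph{$F$-patterns} of a subshift $Y$ are the restrictions $\xi|_F$ with $\xi\in Y$. Subshifts $Y_n$ converge to $Y$ if and only if, for each $F$, they eventually have the same $F$-patterns as $Y$.

A \emph{pattern equivariant Schr\"odinger operator} is a self-adjoint operator \eqref{eq:H} over a subshift with locally constant coefficients. This is the class considered in \cite{Bec16}. We say that it has \emph{standard form} if
\[
(H_\xi f)(x)=-(Af)(x)+V(x^{-1}\xi)f(x),\qquad (Af)(x):=\sum_{s\in S}f(xs),
\]
for a finite symmetric set $S\subseteq G\setminus\{e\}$.

If $G$ is finitely generated, we fix such a set $S$ that generates $G$. The word length is $|g|$, the metric is $d(x,y)=|x^{-1}y|$, and $B_R=\{g:|g|\le R\}$ for integers $R\ge0$. We write $Y\sim_RZ$ if $Y$ and $Z$ have the same $B_R$-patterns.

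\begin{definition}[Localization profile]\label{def:profile}
A \emph{partition} subordinate to a finite set $F\subseteq G$ is a family of functions $\chi_z:G\to[0,1]$, $z\in G$, with $\supp\chi_z\subseteq zF$ and $\sum_z\chi_z^2=1$. Write $\chi(x):=(\chi_z(x))_{z\in G}$, which is a unit vector in $\ell^2(G)$. For finitely generated $G$, the \emph{localization profile} is
\[
\eps(R):=\inf_\chi\ \sup_{x\in G,\,s\in S}\|\chi(xs)-\chi(x)\|,
\]
where $\chi$ runs through the partitions subordinate to $B_R$.
\end{definition}

The profile is non-increasing. If $d(x,y)=2R+1$, then $\chi(x)$ and $\chi(y)$ are orthogonal. Hence
\begin{equation}\label{eq:trivial}
\frac{\sqrt2}{2R+1}\le\eps(R)\le\sqrt2 .
\end{equation}

\begin{theorem}[{\cite{Oza00}, \cite[Theorem~5.1.6]{BO08}}]\label{thm:ozawa}
The group $G$ is exact if and only if, for all finite $T\subseteq G$ and $\eta>0$, there is a partition $\chi$, subordinate to some finite set, with $\|\chi(xk)-\chi(x)\|\le\eta$ for all $x\in G$ and $k\in T$.
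\end{theorem}

So a finitely generated group is exact if and only if $\eps(R)\to0$. A partition of the subgroup generated by $T$ can be copied to all of its left cosets. Therefore, every non-exact group has a finitely generated non-exact subgroup.

\section{Upper estimates for the distance of the spectra}
\label{sec:upper}

The estimates of this section come from cutting an approximate eigenvector with a partition. Put $\nu_Y(H):=\inf\{\|H_pf\|:p\in Y,\ \|f\|=1\}$. For normal $H$, one has $\nu_Y(H-E)=\operatorname{dist}(E,\sigma(H_Y))$.

\begin{proposition}\label{prop:local}
Let $H$ be given by \eqref{eq:H}. Let $\chi$ be a partition subordinate to $F$ with $\|\chi(xk)-\chi(x)\|\le\eta_k$ for $x\in G$ and $k\in T$. For $Y,Z\in\mathcal I_G(X)$, put
\[
\osc(Y,Z):=\sup_{p\in Y}\,\inf_{q\in Z}\,\sum_{k\in T}\,\max_{x\in FT^{-1}}\big|t_k(x^{-1}p)-t_k(x^{-1}q)\big| .
\]
\begin{itemize}
\item[(a)] For all $E\in\mathbb C$,
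$\ \nu_Z(H-E)\le\nu_Y(H-E)+\sum_k\eta_k\|t_k\|_\infty+\osc(Y,Z)$.
\item[(b)] For self-adjoint $H$,
$\ \min\sigma(H_Z)\le\min\sigma(H_Y)+\frac12\sum_k\eta_k^2\|t_k\|_\infty+\osc(Y,Z)$.
\end{itemize}
\end{proposition}

\begin{proof}
Fix $p\in Y$ and a unit vector $f$. We have
\[
\big((H_p\chi_zf-\chi_zH_pf)(x)\big)_{z\in G}=\sum_kt_k(x^{-1}p)f(xk)\big(\chi(xk)-\chi(x)\big).
\]
The triangle inequality in $\ell^2(G\times G)$ gives
\[
\Big(\sum_z\|(H_p-E)\chi_zf\|^2\Big)^{1/2}\le\|(H_p-E)f\|+\sum_k\eta_k\|t_k\|_\infty .
\]
Since $\langle\chi(x),\chi(xk)\rangle=1-\frac12\|\chi(xk)-\chi(x)\|^2$, we also get, for self-adjoint $H$,
\[
\sum_z\langle\chi_zf,H_p\chi_zf\rangle\le\langle f,H_pf\rangle+\tfrac12\sum_k\eta_k^2\|t_k\|_\infty .
\]
As $\sum_z\|\chi_zf\|^2=1$, each of these two bounds holds for a single normalized vector $\chi_zf/\|\chi_zf\|$. Translate this vector by $z^{-1}$ and replace $p$ by $z^{-1}p\in Y$. The new vector is supported in $F$, so only the coefficients at $x\in FT^{-1}$ act on it. Passing to a suitable $q\in Z$ costs at most $\osc(Y,Z)$.
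\end{proof}

\begin{theorem}[Upper estimates]\label{thm:upper}
Let $G$ be finitely generated and let $H$ be a pattern equivariant Schr\"odinger operator over $\mathcal A^G$. Choose $r_H$ such that $T\subseteq B_{r_H}$ and each $t_k(\xi)$ depends only on $\xi|_{B_{r_H}}$. If $Y\sim_{R+2r_H}Z$, then
\begin{align*}
\dH\big(\sigma(H_Y),\sigma(H_Z)\big)&\le\eps(R)\sum_k|k|\,\|t_k\|_\infty,\\
\big|\min\sigma(H_Y)-\min\sigma(H_Z)\big|&\le\tfrac12\,\eps(R)^2\sum_k|k|^2\|t_k\|_\infty .
\end{align*}
\end{theorem}

\begin{proof}
For $F=B_R$, both $\osc(Y,Z)$ and $\osc(Z,Y)$ vanish. Apply Proposition~\ref{prop:local} with $\eta_k=|k|\eta$ and let $\eta\downarrow\eps(R)$.
\end{proof}

\section{Lower estimates for the distance of the spectra}
\label{sec:lower}

In this section, $G$ is finitely generated. The constants $c,C,c_0,\dots$ are positive and depend only on $(G,S)$, never on $R$. All operators have real matrix entries, so real functions suffice. The construction has four stages.
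\begin{itemize}
\item[(4.I)] Duality turns the profile into a weight for which all functions supported in a ball of radius $R$ have energy at least $c\,\eps(R)^2$.
\item[(4.II)] The weight is stored in finitely many labels on a sparse set, and these labels are written with two letters.
\item[(4.III)] One operator reads the labels as a Schr\"odinger operator with this weight as its ground state. A second one reads them as a square root of a weighted Laplacian.
\item[(4.IV)] Finite pieces of the labeled configurations are assembled into minimal subshifts.
\end{itemize}

\subsection{A weight dual to the profile}

Put $|\nabla u|^2(x):=\sum_{s\in S}|u(xs)-u(x)|^2$. Call $u$ \emph{$R$-local} if it is supported in a ball $zB_R$. The next proposition is a quantitative counterpart of the descriptions of property~A by weights in \cite{BNSWW13,Sak14}. It is essential that the weight obtained has only finitely many ratios along edges.

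\begin{proposition}\label{prop:weight}
Let $\tau:=4|S|$. For every $R$, there is $h:G\to\Z$ with $|h(xs)-h(x)|\le1$ for all $x\in G$, $s\in S$, with $\sum_x\tau^{h(x)}<\infty$, and such that every $R$-local $u$ satisfies
\[
\sum_x\tau^{h(x)}|\nabla u|^2(x)\ge\frac{\eps(R)^2}{20\tau}\sum_x\tau^{h(x)}u(x)^2 .
\]
\end{proposition}

\begin{proof}
We first find some weight and then regularize it.

(i) Let $\theta:=\eps(R)/3\in(0,1)$. We claim that there is a non-zero, finitely supported $m\ge0$ with
\begin{equation}\label{eq:m}
\sum_xm(x)|\nabla u|^2(x)\ge\theta^2\sum_xm(x)u(x)^2\qquad\text{for all $R$-local }u.
\end{equation}
For finite $F\subseteq G$, consider the convex cone in $\mathbb R^F$ generated by the vectors $(\theta^2u^2-|\nabla u|^2)|_F$ with $R$-local $u$. If it misses $(0,\infty)^F$ for some $F$, a separating functional is the desired $m$.

Otherwise, for each $F$, there are finitely many $u_i$, supported in balls $z_iB_R$, with $\sum_i|\nabla u_i|^2<\theta^2\sum_iu_i^2$ on $F$. Put $\phi_z:=(\sum_{i:\,z_i=z}u_i^2)^{1/2}$ and $\phi(x):=(\phi_z(x))_z$. By the reverse triangle inequality,
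\[
\|\phi(xs)-\phi(x)\|<\theta\|\phi(x)\|,\qquad x\in F,\ s\in S.
\]
Thus $\phi(x)$ and $\phi(xs)$ are non-zero, and their normalizations differ by at most $2\theta$. The normalization of $\phi(x)$ lies in the unit sphere of the finite-dimensional space $\ell^2(xB_R)$. Let $F$ exhaust $G$ and pass to a pointwise convergent subsequence. The limit is a partition showing $\eps(R)\le2\theta$, a contradiction.

(ii) Put $w(x):=\sum_ym(y)\tau^{-d(x,y)}$. Then $w$ is positive and summable, $w\ge m$, and $w(xs)\le\tau w(x)$. Write each $g\ne e$ in one way as $g=g's$ with $|g'|=|g|-1$, and use
\[
u(yg)^2\le2u(yg')^2+2|u(yg's)-u(yg')|^2 .
\]
For $I_y:=\sum_g\tau^{-|g|}u(yg)^2$, this gives
\[
I_y\le u(y)^2+\frac{2|S|}{\tau}I_y+\frac2\tau\sum_g\tau^{-|g|}|\nabla u|^2(yg).
\]
Absorb the middle term, multiply by $m(y)$ and sum over $y$. With \eqref{eq:m} and $\eps(R)^2\le2$, we obtain
\[
\sum wu^2\le2\sum mu^2+\sum w|\nabla u|^2\le20\,\eps(R)^{-2}\sum w|\nabla u|^2 .
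\]
Now take $h:=\lfloor\log_\tau w\rfloor$.
\end{proof}

\subsection{Labels, patches and collages}

For $r\in\mathbb N$, let $\rho:=4r$ and define the set of \emph{labels}
\[
\mathcal L:=\Z/(4\rho+3)\Z\ \times\ B_{2\rho+1}\times B_{2\rho+1}\times B_{2\rho+1}.
\]
Add a blank letter $*$. The \emph{support} of a configuration is the set of its non-blank sites. Let $\mathcal X\subseteq(\mathcal L\cup\{*\})^G$ be the subshift of configurations in which distinct points of the support have distance greater than $\rho$.

\begin{lemma}\label{lem:code}
For large $r$, there is an injective equivariant map $\Phi:\mathcal X\to\{0,1\}^G$ such that $\Phi(\xi)(x)$ depends only on $\xi|_{xB_r}$.
\end{lemma}

\begin{proof}
Let $b:=|B_r|\ge r+1$. Since $|B_{2\rho+1}|\le b^9$, we have $|\mathcal L|\le16b^{28}$. An element $g\neq e$ fixes at most $2^{b/2}$ subsets of $B_r$ under left translation, and at most $b^2$ elements fix a non-empty one. Each non-empty subset has at most $b$ translates inside $B_r$. So there are at least $(2^b-1-b^22^{b/2})/b$ translation classes of non-empty subsets of $B_r$ with trivial stabilizer.

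For large $r$, this number exceeds $|\mathcal L|$. Choose non-empty sets $J_l\subseteq B_r$, $l\in\mathcal L$, such that $gJ_l=J_{l'}$ implies $g=e$ and $l=l'$. Let $\Phi(\xi)$ be the indicator function of $\bigcup_{v\in\supp\xi}vJ_{\xi(v)}$. The sets in this union have diameter at most $2r$ and mutual distance greater than $2r$. Hence they can be recovered from $\Phi(\xi)$, and each of them determines $v$ and $\xi(v)$.
\end{proof}

Fix such an $r$, with $|B_r|\ge4$. The map $\Phi$ is a conjugacy onto its image, and $Y\sim_{R+r}Z$ implies $\Phi(Y)\sim_R\Phi(Z)$. Locally constant functions on $\Phi(\mathcal X)$ extend to locally constant functions on $\mathcal A^G$ for every $\mathcal A\supseteq\{0,1\}$. So every pattern equivariant Schr\"odinger operator over $\mathcal X$ comes from one over $\mathcal A^G$: extend the coefficients and take the self-adjoint part. For the standard form, only $V$ has to be extended. It therefore suffices to work in $\mathcal X$.

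Fix a maximal set $N\subseteq G$ whose distinct points have distance greater than $\rho$. Enumerate $B_\rho$, starting with $e$. Put $\pi(x):=xb$, where $b\in B_\rho$ is the first element with $xb\in N$. Let $\Gamma$ be the graph on $N$ in which $v,w$ are adjacent if $0<d(v,w)\le2\rho+1$. The points $\pi(x)$ and $\pi(xs)$ are always equal or adjacent. Thus $\Gamma$ is infinite, has bounded degree, and any $v,w\in N$ are joined in $\Gamma$ by a path of length at most $d(v,w)$.

A square root of a Laplacian needs one extra site for each edge. The next lemma makes room for these sites. It combines the greedy spanner of \cite{ADDJS93} with the incompatibility of property~A and large girth \cite{Wil11}.

\begin{lemma}\label{lem:spanner}
If $G$ is exact, there are $n_0\in\mathbb N$ and a subgraph $\Gamma'$ of $\Gamma$ with the following properties. Neighbors in $\Gamma$ are joined in $\Gamma'$ by a path of length at most $n_0$, and $\Gamma'$ has an orientation with all out-degrees at most $3$.
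\end{lemma}

\begin{proof}
Choose $\eta>0$ with $\eta^2|B_{2\rho+1}|<1$. By Theorem~\ref{thm:ozawa}, there is a partition $\chi$, subordinate to a finite set $F$, with $\|\chi(v)-\chi(w)\|\le\eta$ on the edges of $\Gamma$. Put $n_0:=|F|$. Let $\Gamma'$ be a maximal spanning subgraph without cycles of length at most $n_0$. Maximality gives the first property.

Suppose that $\Gamma'$ has a finite subgraph $\Theta$ with $n\geq1$ vertices and all degrees at least $4$. The support of $\chi_z$ has at most $n_0$ points, so it induces a forest in $\Theta$. Root each tree. For a child $v$ with parent $w$, use $2\chi_z(v)\chi_z(w)\le2\chi_z(v)^2+\frac12\chi_z(w)^2$. This yields
\[
\sum_{\{v,w\}\in\Theta}|\chi_z(v)-\chi_z(w)|^2\ge\sum_{v\in\Theta}\frac{\deg_\Theta(v)-3}{2}\,\chi_z(v)^2\ge\frac12\sum_{v\in\Theta}\chi_z(v)^2 .
\]
Summing over $z$ gives $\frac12n|B_{2\rho+1}|\eta^2\ge\frac12n$, a contradiction.

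So every non-empty finite subgraph has a vertex of degree at most $3$. Orient its edges outwards, delete it, and repeat. This orients every finite subgraph as required, and compactness gives an orientation of $\Gamma'$.
\end{proof}

For each $R$, let $h$ be the function of Proposition~\ref{prop:weight} for the radius $R+\rho$. Define the \emph{model} $\beta_R\in\mathcal X$ with support $N$ by
\[
\beta_R(v):=\big(h(v)\bmod(4\rho+3),\,b_1,b_2,b_3\big),\qquad v\in N.
\]
If $G$ is exact, the points $vb_i$ with $b_i\ne e$ list the heads of the edges of $\Gamma'$ leaving $v$, each once. If $G$ is not exact, put $b_1=b_2=b_3=e$.

The \emph{weight} of $\beta_R$ is $\psi:=\tau^{(h\circ\pi)/2}$. Since $|h\circ\pi-h|\le\rho$, it belongs to $\ell^2(G)$, and
\begin{equation}\label{eq:poincare}
\sum\psi^2|\nabla u|^2\ge c_0\,\eps(R+\rho)^2\sum\psi^2u^2\qquad\text{for all $(R+\rho)$-local }u .
\end{equation}
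Along an edge of the Cayley graph or of $\Gamma$, the function $h\circ\pi$ changes by at most $2\rho+1$. So $\psi$ changes by a factor of at most $\kappa:=\tau^{\rho+1}$, and this factor can be read off the labels. For $v,w$ in the support of a configuration, let $j(v,w)\in[-2\rho-1,2\rho+1]$ be the integer that represents the first component of the label at $v$ minus that at $w$. In a model, $j(v,w)=h(v)-h(w)$ for equal or adjacent $v,w$.

\begin{definition}[Patch, collage, active site]
For finite $U\subseteq N$, let $\beta_R^U$ equal $\beta_R$ on $U$ and be blank elsewhere. A translate of $\beta_R^U$ is called a \emph{patch} of $\beta_R$. It is \emph{small} if $U$ lies in a ball of radius $R$. A \emph{collage} is a superposition of patches, possibly of different models, whose supports have mutual distance greater than $8\rho$. A site $x\in G$ is \emph{active} for $\xi\in\mathcal X$ if every point of $xB_{2\rho+1}$ is within distance $\rho$ of $\supp\xi$.
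\end{definition}

Whether $x$ is active depends only on $\xi|_{xB_{4\rho}}$, and in a collage this ball meets at most one patch. Every site is active for a model. A point of $N$ within distance $\rho$ of $U\subseteq N$ belongs to $U$. Therefore
\begin{equation}\label{eq:active}
x\text{ active for }\beta_R^U\quad\Longrightarrow\quad N\cap xB_{2\rho+1}\subseteq U .
\end{equation}

\subsection{An operator of standard form}

Let $\xi\in\mathcal X$. Define $\pi_\xi$ like $\pi$, with $\supp\xi$ in place of $N$. Put $\Lambda:=3\kappa|S|+1$ and
\[
V_\xi(x):=\begin{cases}\sum_{s\in S}\tau^{\,j(\pi_\xi(xs),\,\pi_\xi(x))/2},&x\text{ active},\\ \Lambda,&\text{otherwise.}\end{cases}
\]
Then $0\le V_\xi\le\Lambda$, and $V_\xi(x)$ is a function of the pattern of $\xi$ on $xB_{4\rho}$. Thus $H_\xi:=-A+V_\xi$ has standard form. By \eqref{eq:active}, $V_\xi(x)=(A\psi)(x)/\psi(x)$ at the active sites of $\beta_R^U$ and at all sites of $\beta_R$.

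\begin{proposition}\label{prop:H}
There is $c_1>0$ such that the following holds.
\begin{itemize}
\item[(a)] Let $0<\eta\le\sqrt2$, and let $\xi$ be a collage of small patches of models $\beta_R$ with $\eps(R+\rho)\ge\eta$. Then $H_\xi\ge c_1\eta^2$.
\item[(b)] For each $R$, there are finitely supported unit vectors $f$ for which $\langle f,H_{\beta_R}f\rangle$ is arbitrarily close to $0$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Let $\Omega_i$, $i\ge1$, be the set of active sites of the $i$-th patch, and let $\psi_i$ be the correspondingly translated weight. The set $\Omega_i$ lies within distance $\rho$ of its patch. So distinct $\Omega_i$ are disjoint and not adjacent. Split a finitely supported $f$ as $f_0+\sum_{i\ge1}f_i$ with $f_i:=f1_{\Omega_i}$, and put $u_i:=f_i/\psi_i$. The ground state representation reads
\[
Q_i:=\langle f_i,H_\xi f_i\rangle=\sum_{\{x,y\}}\psi_i(x)\psi_i(y)\,|u_i(x)-u_i(y)|^2,
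\]
where the sum runs over the edges of the Cayley graph. Since the patch is small, \eqref{eq:poincare} applies to $u_i$ and gives $Q_i\ge\frac{c_0}{2\kappa}\eta^2\|f_i\|^2$.

An edge from $x\in\Omega_i$ to $y\notin\Omega_i$ contributes $\frac{\psi_i(y)}{\psi_i(x)}f(x)^2$ to $Q_i$, and
\[
2|f(x)f(y)|\le\frac12\,\frac{\psi_i(y)}{\psi_i(x)}f(x)^2+2\kappa f(y)^2 .
\]
Hence $2\sum_i|\langle f_0,Af_i\rangle|\le\frac12\sum_iQ_i+2\kappa|S|\,\|f_0\|^2$. Moreover, $\langle f_0,H_\xi f_0\rangle\ge(\Lambda-|S|)\|f_0\|^2$. Together,
\[
\langle f,H_\xi f\rangle\ge\tfrac12\sum_iQ_i+\|f_0\|^2\ge c_1\eta^2\|f\|^2 .
\]

(b) We have $\psi\in\ell^2(G)$ and $H_{\beta_R}\psi=0$. Truncate and normalize $\psi$.
\end{proof}

\subsection{An operator of Dirac type}

Assume in this subsection that $G$ is exact. Fix distinct $a_1,a_2,a_3\in B_r\setminus\{e\}$. For $\xi\in\mathcal X$, the sites $v,va_1,va_2,va_3$ with $v\in\supp\xi$ are pairwise distinct.

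Define an operator $\partial_\xi$ on $\ell^2(G)$ as follows. Let $\tilde f$ equal $f$ at the active points of $\supp\xi$ and vanish elsewhere. If $v$ has the label $(n,b_1,b_2,b_3)$ and $b_i\ne e$, put
\[
(\partial_\xi f)(va_i):=\tilde f(v)-\tau^{\,j(v,vb_i)/2}\tilde f(vb_i),
\]
where the last term is omitted if $vb_i\notin\supp\xi$. All other values of $\partial_\xi f$ are zero. Then
\[
D_\xi:=\partial_\xi+\partial_\xi^*
\]
is a pattern equivariant Schr\"odinger operator. It is off-diagonal with respect to $\ell^2(\supp\xi)$ and its orthogonal complement. So its non-zero spectrum consists of the numbers $\pm\sqrt\lambda$ with $0\ne\lambda\in\sigma(\partial_\xi^*\partial_\xi)$. For a collage, $D_\xi$ is the direct sum of finite matrices, one for each patch, and a zero operator.

\begin{proposition}\label{prop:D}
There are $c_2>0$ and $C_1\ge1$ such that the following holds for every $R$, with $\theta:=c_2\,\eps(R+\rho)$.
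\begin{itemize}
\item[(a)] If $\xi$ is a collage of small patches of $\beta_R$, then $D_\xi$ has no spectrum in $(0,2\theta)$.
\item[(b)] For some patch $\xi$ of $\beta_R$, the operator $D_\xi$ has an eigenvalue in $[\theta/\sqrt{C_1},\theta]$.
\end{itemize}
\end{proposition}

\begin{proof}
For $f\in\ell^2(N)$ and $u:=f/\psi$, put
\[
\mathcal E(f):=\sum_{v\to w}\psi(v)^2|u(v)-u(w)|^2,
\]
with the sum over the oriented edges of $\Gamma'$. Then $\mathcal E(f)\le C\|f\|^2$. For $\xi=\beta_R^U$, let $U^\circ$ be the set of active points of $U$. By \eqref{eq:active}, every edge that meets $U^\circ$ has its tail in $U$. Therefore $\|\partial_\xi f\|^2=\mathcal E(f1_{U^\circ})$. Let $\lambda(U)$ be the minimum of $\mathcal E$ on the unit sphere of $\ell^2(U^\circ)$, with $\lambda(U)=\infty$ if $U^\circ=\emptyset$. We establish three facts.

(i) \emph{If $U$ lies in a ball of radius $R$, then $\lambda(U)\ge c\,\eps(R+\rho)^2$.} For $f\in\ell^2(U^\circ)$, the function $u\circ\pi$ is $(R+\rho)$-local, and $\sum\psi^2(u\circ\pi)^2\ge\|f\|^2$. Join $\pi(x)$ to $\pi(xs)$ in $\Gamma'$ by a path of length at most $n_0$. The weight changes by a bounded factor along this path, and each edge is used by boundedly many pairs $(x,s)$. So $\sum\psi^2|\nabla(u\circ\pi)|^2\le C\mathcal E(f)$ by the Cauchy--Schwarz inequality. Now apply \eqref{eq:poincare}.

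(ii) \emph{$\inf_U\lambda(U)=0$.} Indeed, $\mathcal E(\psi|_N)=0$, and every finite subset of $N$ lies in some $U^\circ$.

(iii) \emph{There is $C_1\ge1$ such that every $U$ with $\lambda(U)\le1/C_1$ has a point $v$ with $\lambda(U\setminus\{v\})\le C_1\lambda(U)$.} Since $\Gamma$ is infinite and connected, some $v\in U$ has a neighbor $v'\notin U$. Put $U_1:=U\setminus\{v\}$. Then $U_1^\circ\subseteq U^\circ$ and $U^\circ\setminus U_1^\circ\subseteq vB_{4\rho}$. Let $f$ be a minimizer for $\lambda(U)$ and $f_1:=f1_{U_1^\circ}$. Each of the boundedly many points of $U^\circ\setminus U_1^\circ$ is joined to $v'$ by a path of bounded length in $\Gamma'$, and $u(v')=0$. Hence $\|f-f_1\|^2\le C\lambda(U)$. It follows that
\[
\mathcal E(f_1)\le2\mathcal E(f)+2\mathcal E(f-f_1)\le C'\lambda(U),\qquad\|f_1\|^2\ge1-C\lambda(U),
\]
which proves (iii).

Choose $c_2$ with $4c_2^2\le c$ for the constant in (i) and with $2c_2^2\le1/C_1$. Then (a) follows from (i), and $\theta^2\le1/C_1$. For (b), use (ii) to find $U$ with $\lambda(U)<\theta^2$. Remove points according to (iii) as long as this inequality holds. The process stops because $\lambda(\emptyset)=\infty$. The last set with $\lambda(U)<\theta^2$ satisfies $\theta^2\le C_1\lambda(U)$, and $\sqrt{\lambda(U)}$ is the desired eigenvalue.
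\end{proof}

\subsection{Minimal subshifts with prescribed patches}

The following theorem and lemma do not require finite generation.

\begin{theorem}[\cite{Ele21}]
Every countably infinite group acts freely and minimally on the Cantor set $M$ by homeomorphisms that preserve a Borel probability measure $\mu$.
\end{theorem}

Fix such an action. For a locally constant map $\varphi:M\to\mathcal L\cup\{*\}$, put
\[
\xi^\varphi_p(x):=\varphi(x^{-1}p),\qquad Y(\varphi):=\{\xi_p^\varphi:p\in M\}.
\]
As a factor of $M$, the subshift $Y(\varphi)$ is minimal.

\begin{lemma}[Towers]\label{lem:towers}
Let $F\subseteq G$ be finite, $O_1,\dots,O_n\subseteq M$ be non-empty and open, and $\eta>0$. There are non-empty clopen sets $W_i\subseteq O_i$ such that the sets $g^{-1}W_i$ with $g\in F$, $i\le n$, are pairwise disjoint and have total measure less than $\eta$. For each $p\in M$, the sets $xF$ with $x^{-1}p\in\bigcup_iW_i$ are then pairwise disjoint.
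\end{lemma}

\begin{proof}
The action is free and each $O_i$ is infinite. So there are $p_i\in O_i$ for which all points $g^{-1}p_i$ are distinct. Since all orbits are infinite, $\mu$ has no atoms. Take small clopen neighborhoods $W_i$ of the $p_i$. Finally, $xg=x'g'$ implies $g^{-1}(x^{-1}p)=g'^{-1}(x'^{-1}p)$. For $x,x'$ as in the statement and $g,g'\in F$, this forces $g=g'$ and $x=x'$.
\end{proof}

\begin{theorem}[Lower estimates]\label{thm:lower}
Let $G$ be an infinite, finitely generated group, and let $\mathcal A$ have at least two letters. There are $c>0$, $r_0\in\mathbb N$ and pattern equivariant Schr\"odinger operators $H$ and $D$ over $\mathcal A^G$, with $H$ of standard form, such that the following holds for every $R$.
\begin{itemize}
\item[(a)] There are minimal subshifts $Y\sim_RZ$ with $\big|\min\sigma(H_Y)-\min\sigma(H_Z)\big|\ge c\,\eps(R+r_0)^2$.
\item[(b)] There are minimal subshifts $Y\sim_RZ$ with $\dH\big(\sigma(D_Y),\sigma(D_Z)\big)\ge c\,\eps(R+r_0)$.
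\end{itemize}
If $G$ is residually finite, then $Y$ and $Z$ can be chosen as finite orbits.
\end{theorem}

\begin{proof}
We prove both statements in $\mathcal X$ with $r_0=\rho$. Lemma~\ref{lem:code} then gives the theorem with $r_0=\rho+r$.

Let $\zeta_0=\beta_R^U$ be a non-blank patch. Let $\zeta_1,\dots,\zeta_n$ be the non-blank configurations $\beta_R^{U\cap xB_R}$, $x\in G$. These are small patches. Take towers $W_0,\dots,W_n$ for $F:=UB_{8\rho+R}$. Define $\varphi(g^{-1}p):=\zeta_i(g)$ for $p\in W_i$, $g\in F$, $0\le i\le n$, and let $\varphi$ be blank elsewhere. Define $\varphi'$ in the same way, but omit $i=0$. Put $Y:=Y(\varphi)$ and $Z:=Y(\varphi')$.

Every element of $Y$ is a collage of translates of $\zeta_0,\dots,\zeta_n$ in which each of them occurs. The same holds for $Z$ with $\zeta_1,\dots,\zeta_n$. Distinct patches have distance greater than $16\rho+2R$. So the $B_R$-patterns of $Y$ and $Z$ are the blank pattern and the $B_R$-patterns of the respective $\zeta_i$. Each non-blank $B_R$-pattern of $\zeta_0$ is a pattern of some $\zeta_i$ with $i\ge1$. Hence $Y\sim_RZ$.

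(a) By Proposition~\ref{prop:H}(b), there is a finitely supported unit vector $f$ with $\langle f,H_{\beta_R}f\rangle\le\frac12c_1\eps(R+\rho)^2$. Take $U:=N\cap(\supp f)B_{4\rho}$. Then $(\supp f)B_{4\rho}\subseteq UB_{5\rho}\subseteq F$, so some element of $Y$ agrees with $\beta_R$ on $(\supp f)B_{4\rho}$. Thus $\min\sigma(H_Y)\le\frac12c_1\eps(R+\rho)^2$. On the other hand, $\min\sigma(H_Z)\ge c_1\eps(R+\rho)^2$ by Proposition~\ref{prop:H}(a).

(b) If $G$ is not exact, then $\eps$ is bounded away from zero, and (b) follows from (a) with $D:=H$. If $G$ is exact, let $\zeta_0$ be the patch of Proposition~\ref{prop:D}(b). Then $\sigma(D_Y)$ meets $[\theta/\sqrt{C_1},\theta]$, while $\sigma(D_Z)$ avoids $(0,2\theta)$. So the distance of the spectra is at least $\theta/\sqrt{C_1}$.

If $G$ is residually finite, replace $M$ by a finite quotient of $G$ into which $n+1$ disjoint right translates of $F^{-1}$ inject, and use singletons for the $W_i$.
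\end{proof}

\section{Characterization of the continuous behavior of the spectra}
\label{sec:exact}

For a non-exact group, Theorem~\ref{thm:lower} rules out uniform continuity on the set of minimal subshifts. A discontinuity at a minimal subshift needs a further argument, since limits of minimal subshifts need not be minimal. We use a construction in the spirit of Toeplitz sequences.

\begin{theorem}[Continuity of the spectra and exactness]\label{thm:exact}
For a countably infinite group $G$, the following statements are equivalent.
\begin{itemize}
\item[(i)] The group $G$ is exact.
\item[(ii)] For every dynamical system $X$ and every normal $H\in C^*_{\rm red}(X\rtimes G)$, the map $Y\mapsto\sigma(H_Y)$ is continuous on $\mathcal I_G(X)$.
\item[(iii)] For every pattern equivariant Schr\"odinger operator $H$ of standard form over $\{0,1\}^G$ and all minimal subshifts $Y_n,Y$ with $Y_n\to Y$, one has $\min\sigma(H_{Y_n})\to\min\sigma(H_Y)$.
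\end{itemize}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii): Given $\eta>0$, choose $H'$ of finite range with $\sup_p\|H_p-H'_p\|\le\eta$. By Theorem~\ref{thm:ozawa}, there is a partition with $\sum_k\eta_k\|t_k\|_\infty\le\eta$ for the coefficients of $H'$. By uniform continuity, $\osc(Y,Z)$ and $\osc(Z,Y)$ are at most $\eta$ if $Y$ and $Z$ are close. Proposition~\ref{prop:local}(a) then gives $|\nu_Y(H-E)-\nu_Z(H-E)|\le4\eta$ for all $E$. So $\dH(\sigma(H_Y),\sigma(H_Z))\le4\eta$.

(ii)$\Rightarrow$(iii): This is immediate.

(iii)$\Rightarrow$(i): Suppose that $G$ is not exact, and let $K$ be a finitely generated non-exact subgroup. Apply Section~\ref{sec:lower} to $K$. The balls $B_R$ now refer to $K$, and distinct left cosets of $K$ have distance $\infty$. The local rules defining $\mathcal X$, $\Phi$ and $H$ make sense on $G$ and act on each coset separately. Models are extended by blanks, and patches may be translated by $G$.

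The profile of $K$ is bounded away from zero. By Proposition~\ref{prop:H}(a), there is $\gamma>0$ with $H_\xi\ge\gamma$ for every collage $\xi$ of small patches. By Lemma~\ref{lem:code}, it suffices to find minimal subshifts $Y_n\to Y$ in $\mathcal X$ with
\begin{equation}\label{eq:goal}
\min\sigma(H_{Y_n})\le\gamma/2,\qquad\min\sigma(H_Y)\ge\gamma .
\end{equation}

Let $F_1\subseteq F_2\subseteq\cdots$ be finite sets exhausting $G$, and put $\eta_0:=\gamma/(4\Lambda|B_{4\rho}|)$. We construct locally constant maps $\varphi_n$ on $M$ and increasing clopen sets $\Pi_n\subseteq M$ such that
\begin{itemize}
\item[(1)] $\mu(\Pi_n)<\eta_0$,
\item[(2)] $B_{8\rho}\,p\subseteq\Pi_n$ whenever $\varphi_n(p)\ne*$,
\item[(3)] all elements of $Y(\varphi_n)$ are collages of small patches.
\end{itemize}
Values on $\Pi_n$ will never be changed afterwards. Start with $\varphi_1\equiv*$ and $\Pi_1=\emptyset$, and suppose that $\varphi_n$ and $\Pi_n$ are given.

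\emph{Step 1: inserting a state of low energy.} Choose $R$ with $K\cap F_n^{-1}F_n\subseteq B_R$. Choose a finitely supported unit vector $f\in\ell^2(K)$ with $\langle f,H_{\beta_R}f\rangle\le\gamma/4$, and put $F:=(\supp f)B_{4\rho}$. Call $x$ \emph{blocked} for $p\in M$ if $(xb)^{-1}p\in\Pi_n$ for some $b\in B_{4\rho}$. Invariance of $\mu$ gives
\[
\int_M\ \sum_{x\text{ blocked for }p}f(x)^2\,d\mu(p)\le|B_{4\rho}|\,\mu(\Pi_n).
\]
So there is $p_0$ for which the inner sum is at most $\gamma/(4\Lambda)$. Take a clopen neighborhood $W$ of $p_0$ such that the sets $g^{-1}W$, $g\in FB_{8\rho}$, are disjoint. Put
\[
\varphi'_n(g^{-1}p):=\beta_R(g)\qquad\text{if }p\in W,\ g\in F\text{ and }g^{-1}p\notin\Pi_n,
\]
and $\varphi'_n:=\varphi_n$ elsewhere. Let $Y_n:=Y(\varphi'_n)$.

The configuration $\xi_p^{\varphi'_n}$ arises from $\xi_p^{\varphi_n}$ by adding patches of $\beta_R$. They have distance greater than $8\rho$ from each other by the choice of $W$, and from the old patches by (2). So $Y_n\subseteq\mathcal X$. If $x\in\supp f$ is not blocked for $p_0$, then $\xi_{p_0}^{\varphi_n'}$ and $\beta_R$ agree on $xB_{4\rho}$ and have the same potential at $x$. At the other sites, the potentials differ by at most $\Lambda$. Hence $\min\sigma(H_{Y_n})\le\gamma/2$.

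\emph{Step 2: preserving the local patterns.} Let $\omega_1,\dots,\omega_m$ be the $F_n$-patterns of $Y_n$, and let $O_i:=\{p:\xi_p^{\varphi'_n}|_{F_n}=\omega_i\}$. Take towers $W_i\subseteq O_i$ for the set $F_nB_{8\rho}$, of total measure less than $\eta_0-\mu(\Pi_n)$. Put
\[
\Pi_{n+1}:=\Pi_n\cup\bigcup_i(F_nB_{8\rho})^{-1}W_i,\qquad
\varphi_{n+1}:=\begin{cases}\varphi'_n&\text{on }\bigcup_iF_n^{-1}W_i,\\ \varphi_n&\text{elsewhere.}\end{cases}
\]
Then (1) and (2) hold for $n+1$. The configuration $\xi_p^{\varphi_{n+1}}$ arises from $\xi_p^{\varphi_n}$ by adding the parts of the patches of Step~1 that lie in the windows $xF_n$ with $x^{-1}p\in\bigcup_iW_i$. The part of one patch in one window is small, because $K\cap F_n^{-1}F_n\subseteq B_R$. Two such parts come from different patches or from different windows, so their distance is greater than $8\rho$. This proves (3).

\emph{Step 3: passing to the limit.} By minimality and compactness, there is a finite set $L_n\subseteq G$ with $M=L_nW_i$ for all the sets $W_i$ of Step~2. For $n'>n$, the map $\varphi'_{n'}$ agrees with $\varphi_{n+1}$ on $\Pi_{n+1}$. Therefore:
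\begin{center}
every $F_n$-pattern of $Y_n$ occurs in every element of $Y_{n'}$ at a position in $L_n$.
\end{center}
In particular, for fixed $k$, the finite set of $F_k$-patterns of $Y_n$ increases with $n\ge k$ and becomes constant. By compactness, $Y_n$ converges to a subshift $Y\subseteq\mathcal X$.

Every pattern of $Y$ is part of an $F_n$-pattern of some $Y_n$. The displayed property involves only the finite set $L_nF_n$, so it passes to the limit. Hence every pattern of $Y$ occurs in every element of $Y$, and $Y$ is minimal. By Step~2, every pattern of $Y$ also occurs in some $Y(\varphi_{n+1})$, and thus in a collage of small patches. Testing with finitely supported vectors gives $H_\xi\ge\gamma$ for all $\xi\in Y$. This proves \eqref{eq:goal}.
\end{proof}

\begin{remark}
(i) In \cite{Bec16}, the coefficients may also depend continuously on the subsystem. This case follows by applying (ii) to the system $\{(Y,p)\in\mathcal I_G(X)\times X:p\in Y\}$ and its subsystems $\{Y\}\times Y$. So the characterization in \cite[Section~4.4]{Bec16} and its version for minimal systems are valid for a countable group if and only if the group is exact.

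(ii) The map $\xi\mapsto V_\xi$ is a factor map onto a subshift over a finite set of reals. It preserves minimality and convergence, and it preserves $\sim_R$ up to a bounded loss in $R$. Hence Theorem~\ref{thm:lower}(a) and the above counterexample also hold for the operators $-A+\xi$, where $\xi$ takes values in a fixed finite subset of $\mathbb R$.
\end{remark}

\section{Examples}
\label{sec:examples}

Let $G$ be infinite and finitely generated. Equip the subshifts over an alphabet with at least two letters with the usual metric
\[
\delta(Y,Z):=\inf\big(\{1\}\cup\{1/(R+1):Y\sim_RZ\}\big).
\]
Theorems~\ref{thm:upper} and~\ref{thm:lower} immediately give the following.

\begin{corollary}\label{cor:holder}
For $\alpha>0$, the following statements are equivalent.
\begin{itemize}
\item[(i)] $\eps(R)=O(R^{-\alpha})$.
\item[(ii)] The map $Y\mapsto\sigma(H_Y)$ is $\alpha$-H\"older continuous for all pattern equivariant Schr\"odinger operators.
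\item[(iii)] The map $Y\mapsto\min\sigma(H_Y)$ is $2\alpha$-H\"older continuous for all such operators of standard form.
\end{itemize}
By \eqref{eq:trivial}, they fail for every group if $\alpha>1$.
\end{corollary}

It remains to compute profiles. Estimates of the following kind are familiar from \cite{Now07,Tes08,Tes11}; the short proofs are included for completeness.

\subsection{Groups of finite Assouad--Nagata dimension}

Such a group admits integers $n$ and $C$ with the following property. For every $L\in\mathbb N$, it splits into sets of diameter at most $CL$ that can be colored with $n$ colors, so that distinct sets of the same color have distance greater than $2L$. Examples are hyperbolic groups \cite{LS05}, polycyclic groups \cite{HP13} and the lamplighter group \cite{BDL14}.

\begin{proposition}
If $G$ has finite Assouad--Nagata dimension, then $\eps(R)\asymp1/R$. So the spectral maps are Lipschitz continuous, and this is optimal.
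\end{proposition}

\begin{proof}
For each set $P$ of the splitting, pick $z\in P$ and put $\phi_z(x):=\max\{0,1-d(x,P)/L\}$. Put $\phi_z:=0$ for all other $z$. At each $x$, at most $n$ of these functions are non-zero, and one of them equals $1$. Normalizing gives $\eps((C+1)L)\le2\sqrt{2n}/L$. The lower bound is \eqref{eq:trivial}.
\end{proof}

\begin{remark}
Suppose that $X$ is a metric system with $d_X(gp,gq)\le(1+C|g|)\,d_X(p,q)$, and that $H$ is normal, of finite range and has Lipschitz coefficients. For subsystems at Hausdorff distance $t$, Proposition~\ref{prop:local} bounds the distance of the spectra by $C'\inf_R\big(\eps(R)+(R+1)t\big)$. For such operators, the $\frac12$-H\"older estimate of \cite{BT25} therefore extends to all groups of finite Assouad--Nagata dimension.
\end{remark}

\subsection{Amenable groups and wreath products}

Let $\lambda_R$ be the minimum of $\sum_x|\nabla u|^2(x)$ over unit vectors $u$ supported in $B_R$.

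\begin{proposition}\label{prop:amenable}
If $G$ is amenable, then $\lambda_R/|S|\le\eps(R)^2\le\lambda_R$.
\end{proposition}

\begin{proof}
For the upper bound, take a minimizer $u$ and $\chi_z(x):=|u(z^{-1}x)|$. Conversely, let $\chi$ be subordinate to $B_R$ with $\|\chi(xs)-\chi(x)\|\le\eta$. For finite $F$, sum the inequality $\lambda_R\|\chi_z\|^2\le\sum_x|\nabla\chi_z|^2(x)$ over $z\in FB_R$. This gives $\lambda_R|F|\le|S|\,\eta^2\,|FB_{2R+1}|$. Let $F$ run through a F\o lner sequence.
\end{proof}

\begin{proposition}\label{prop:wreath}
For $G=\Z\wr\Z^d$, one has $\eps(R)\asymp R^{-1/(d+1)}$. For $G=\Z\wr(\Z\wr\Z)$, one has $\eps(R)\ge c/\log R$ for $R\ge2$.
\end{proposition}

\begin{proof}
Let $G=\Z\wr K$ with $K$ finitely generated and amenable. Its elements are pairs $(l,p)$ with $p\in K$ and finitely supported $l:K\to\Z$. We use the generators of $K$ together with $a^{\pm1}$, where right multiplication by $a$ adds $1$ to $l(p)$. Then $|(l,p)|\ge\sum_y|l(y)|$.

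Suppose that $\lambda_R\le(10n)^{-2}$, and let $u$ be a minimizer. Let $k$ lie in the ball $B_n^K$ of $K$. The element $g:=ka^nk^{-1}$ has length at most $3n$, so $\|u(\,\cdot\,g)-u\|\le0.3$. The set $P:=\{(l,p):|l(pk)|<n/2\}$ is disjoint from $Pg$. Therefore $\|u1_P\|\le\|u1_{G\setminus P}\|+0.3$, which forces $\|u1_{G\setminus P}\|\ge1/2$. Summing over $k$ yields
\[
R\ge\sum_{(l,p)}u(l,p)^2\sum_{k\in B_n^K}|l(pk)|\ge\frac n8\,|B_n^K| .
\]
With Proposition~\ref{prop:amenable}, this gives both lower bounds, because $\Z\wr\Z$ has exponential growth.

For $K=\Z^d$, let $\phi(t):=\max\{0,n-|t|\}$ and $Q:=[-n,n]^d\cap\Z^d$. Put
\[
u(l,p):=\prod_{i=1}^d\phi(p_i)\prod_{y\in Q}\phi(l(y))
\]
if $l$ is supported in $Q$, and $u(l,p):=0$ otherwise. This function is supported in a ball of radius $Cn^{d+1}$. Each generator changes only one of its factors, so $\sum|\nabla u|^2\le Cn^{-2}\|u\|^2$.
\end{proof}

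\section{Discussion}
\label{sec:discussion}

Conjecture~2 in \cite{Bec16} predicts that operator norms are H\"older continuous if the coefficients are so in a suitable sense, which is left unspecified there. For subshifts with the metric $\delta$ and locally constant coefficients, Corollary~\ref{cor:holder} settles it: the prediction holds if and only if the profile decays at least like a power of $R$. Indeed, $\|(C-H)_Y\|=C-\min\sigma(H_Y)$ for large $C$. By Proposition~\ref{prop:wreath}, the prediction fails in this form already for a solvable group.

Our results are optimal within the class of pattern equivariant Schr\"odinger operators. They leave two questions about smaller classes open. First, for exact groups, the operator $D$ in Theorem~\ref{thm:lower}(b) does not have standard form.

\begin{question}
Is the rate $\eps(R)$ for the whole spectrum attained by an operator of standard form over every finitely generated group?
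\end{question}

Second, the potential in Theorem~\ref{thm:exact} is determined by a two-letter configuration, but it may take more than two values.

\begin{question}
Can non-exactness always be detected by an operator $-A+\lambda\xi$ with $\xi\in\{0,1\}^G$?
\end{question}

\end{document}
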